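\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{Nakajima quiver varieties from a trace identity in Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

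\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hu, Lau and Tan that the deformation space of the framed core of a plumbing of two-spheres is the framed preprojective algebra, so that its Maurer--Cartan spaces are Nakajima quiver varieties. The proof covers all finite graphs, and the change of coordinates converges on the full non-Archimedean domain of the original statement.

No higher Floer product is computed, and no symmetry or locality is required of the perturbations. Poincar\'e duality gives one identity for the trace of the obstruction. Applied to the Euler derivation, it removes the higher-order terms one length at a time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Atiyah, Drinfeld, Hitchin and Manin \cite{ADHM78} described instantons on the four-sphere by matrices subject to quadratic equations, whose complex part is $xy-yx+ij=0$. Nakajima \cite{Nak94} attached such a moment map equation to every graph. Its stable solutions, up to change of basis, form the quiver varieties.

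Hu, Lau and Tan \cite{HLT24} found the same equations in symplectic geometry. Plumb copies of $T^*S^2$ along a graph, let $\bL$ be the union of the zero sections, and let $\bL^\fr$ be obtained by adding one cotangent fiber for each sphere. They showed that the moment map is the obstruction to deforming $\bL^\fr$. This is the starting point of later work on Hecke correspondences \cite{LT26} and deformed preprojective algebras \cite{HoLT26}. The purpose of this paper is to give a simpler proof of their result \cite[Theorem 1.4]{HLT24}.

\begin{thm}[Theorem \ref{thm:main}, Corollaries \ref{cor:MC} and \ref{cor:formal}]\label{thm:intro}
Let $D=(I,E)$ be a finite graph, possibly with loops and multiple edges, and let $\epsilon$ be the sign function of an orientation of $D$. The quivers of $\bL$ and $\bL^\fr$ are the double quiver and the framed double quiver of $D$. Up to automorphisms of the completed path algebras $\A_\free$ and $\A^\fr_\free$, their deformation spaces are
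\[
\A=\A_\free\Big/\Big(\sum_{t(a)=v}\epsilon(a)x_{\bar a}x_a\Big)_{v\in I},
\qquad
\A^\fr=\A^\fr_\free\Big/\Big(\sum_{t(a)=v}\epsilon(a)x_{\bar a}x_a+i_vj_v\Big)_{v\in I}.
\]
In the new coordinates, the Maurer--Cartan space of a framed brane of rank $(\vec v,\vec w)$ is the Nakajima quiver variety with these dimension vectors.
\end{thm}

The graph with one vertex and one loop gives the framed nodal sphere and the ADHM equation.

The theorem says that an infinite series can be made quadratic. The obstruction is a series $r$ of paths whose quadratic part is the moment map $\mu$. Its higher terms involve constant polygons with many corners. These are not cut out transversally, and their counts depend on the perturbation. The proof in \cite{HLT24} determines the shape of the whole series. It first describes the contributing trajectories, so that each monomial involves only one node. Then, following Hong, Kim and Lau \cite[Lemma 3.3]{HKL23}, it matches the coefficients on the two branches of a node in every order. This uses a local involution, which the perturbations have to respect.

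We replace both steps by the following identity. Here $\fm$ is the arrow ideal, and $\tr$ takes closed paths up to rotation and discards those that meet the framing.

\begin{prop}[Proposition \ref{prop:trace}]
There is a series $u\in1+\fm$ such that $\tr(u\,\theta(r))\in\tr(\fm\, r)$ for every derivation $\theta$ that kills the vertex idempotents and preserves $\fm$.
\end{prop}

Geometrically, one moves the output point of a polygon into its interior. The identity is used as follows. Suppose $r=\mu+\rho+\cdots$, where $\rho$ has length $n$. Taking $\theta$ to be the Euler derivation gives $n\tr\rho\in\tr(\fm\mu)$. So after multiplying $r$ by a unit we have $\tr\rho=0$. A traceless term is a first variation of $\mu$, and a substitution removes it. The framing needs no separate argument, and convergence holds because the boundary of a disc is null-homologous. Unlike the coordinate change of \cite{HLT24}, ours is given by a recursion, and it yields $\mu$ up to a unit. The unit does not affect the ideal of relations.

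Like \cite{HLT24}, we take the analytic foundations of Floer theory as given. Beyond the definitions, we use only Poincar\'e duality, in the standard form recalled with its proof in Section \ref{sec:duality}. That duality holds in every dimension and over every field. It does not by itself remove higher products: for the $D_n$ plumbings in characteristic two they cannot be removed \cite{EL17}. In our proof the characteristic enters through the division by $n$.

\begin{rem}
The idea that duality controls obstructions in dimension two goes back to Mukai \cite{Muk84}. The closest precedent for our argument is due to Etg\"u and Lekili \cite[Introduction]{EL17}. For non-Dynkin trees they compute the wrapped Floer algebra by Legendrian surgery, as a deformation of the preprojective algebra. They then observe that the Calabi--Yau property makes this deformation formally trivial in characteristic zero, using the BV operator and the computation of Hochschild cohomology in \cite{CBEG07}.

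For embedded spheres, formality can also be obtained by combining Ganatra's cyclic open-closed map \cite{Gan23}, the cyclic minimal models of Kontsevich and Soibelman \cite{KS09}, and the formality of cyclic models in dimension two, for which see Davison \cite{Dav21} and Manetti \cite{Man26}. Van den Bergh \cite{VdB15} used cyclic homology to show that, for complete algebras, the cyclic refinement of the Calabi--Yau property is automatic.

We use none of these results, but we borrow two familiar devices. Removing commutators order by order is the formal Darboux argument of noncommutative symplectic geometry \cite{Kon93,VdB15}. The Euler derivation is a standard tool for formality, as in Seidel's criterion in \cite{AS16}. Our contribution is to apply them directly to the ordinary, non-cyclic duality. This avoids cyclic models and any computation of Hochschild or cyclic homology, and it treats the framing and the convergence at the same time.
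\end{rem}

\subsection*{Notations}
The Novikov field over $\C$ is denoted by $\Lambda$, its valuation ring by $\Lambda_0$, and the maximal ideal by $\Lambda_+$. The norm is $|c|=e^{-\mathrm{val}(c)}$, so nonzero complex numbers have norm one. The norm of a matrix is the largest norm of an entry. An arrow $a$ goes from $t(a)$ to $h(a)$, paths compose from right to left, and $e_v$ is the trivial path at $v$.

\section{Review of framed plumbings and Floer theory}

\subsection{Framed plumbing and its quiver}\label{sec:setup}

The double quiver $Q$ of $D$ has vertex set $I$ and two opposite arrows $a,\bar a$ for each edge. Fix signs $\epsilon(a)=-\epsilon(\bar a)\in\{\pm1\}$. The framed quiver $Q^\fr$ has, for each $v\in I$, one more vertex $v'$ and two more opposite arrows $j_v\colon v\to v'$ and $i_v\colon v'\to v$. We write $x_a$ for the element of the path algebra given by an arrow $a$ of $Q^\fr$. Put
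\[
\mu_v=\sum_{a\in Q,\ t(a)=v}\epsilon(a)x_{\bar a}x_a+i_vj_v,
\qquad \mu=\sum_{v\in I}\mu_v .
\]

Let $M$ be the plumbing of the cotangent bundles of two-spheres $S_v$, $v\in I$, along $D$. Let $\bL=\bigcup S_v$ and $\bL^\fr=\bL\cup\bigcup F_v$, where $F_v$ is a cotangent fiber of $S_v$ away from the plumbing regions. Gradings are chosen as in \cite{HLT24}, so that both branch jumps at each node of $\bL^\fr$ have degree one.

We use the Morse model, in which the operations $m_k$ count pearl trajectories, that is, trees of holomorphic polygons joined by gradient lines. For compactness, perturbation, gluing and orientations we refer to \cite{FOOO09,AJ10}. Any coherent choice of perturbations is allowed. Each $S_v$ carries a perfect Morse function, each $F_v$ carries one whose only critical point is a maximum, and no node is a critical point. The generators of $\CF(\bL^\fr)$ are then:
\begin{enumerate}
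\item in degree zero, the units of the components, taken to be strict as in \cite{HLT24};
\item in degree one, a branch jump $X_a$ for each arrow $a$ of $Q^\fr$;
\item in degree two, the minimum $P_v$ of $S_v$ for each $v\in I$.
\end{enumerate}
By definition, the quiver of an immersion has a vertex for each component and an arrow for each generator of degree one \cite{CHL21}. So the quivers of $\bL$ and $\bL^\fr$ are $Q$ and $Q^\fr$.

The Liouville form vanishes on $\bL^\fr$. By Stokes' theorem $m_0=0$, and no Novikov weights occur in the $m_k$. A trajectory whose inputs all belong to $\CF(\bL)$ has no boundary on the framing, so $\CF(\bL)$ is an $A_\infty$-subalgebra of $\CF(\bL^\fr)$.

\subsection{Completed path algebras and deformation spaces}

Let $\Gamma$ be the algebra of all formal series of paths in $Q^\fr$ with complex coefficients. Let $\fm$ be its arrow ideal. We write $O(n)$ for an element of $\fm^n$. For $\bb=\sum_a x_aX_a$, the obstruction is
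\begin{equation}\label{eq:r}
m_0^{\bb}=\sum_{k\geq1}\ \sum_{a_1,\dots,a_k}x_{a_k}\cdots x_{a_1}\,m_k(X_{a_1},\dots,X_{a_k})=\sum_{v\in I}r_vP_v,
\qquad r_v\in e_v\fm e_v .
\end{equation}
We put $r=\sum_v r_v$.

Call a choice of numbers $|x_a|\in[0,1]$ \emph{admissible} if $|x_a||x_{\bar a}|<1$ for every arrow of $Q^\fr$. It extends multiplicatively to paths and gives the Gauss seminorm $\|\sum c_pp\|=\max|c_p||p|$. The algebra $\A^\fr_\free$ consists of the series $\sum c_pp$ with $c_p\in\Lambda_0$ such that $|c_p||p|\to0$ for every admissible choice. The \emph{deformation space} of $\bL^\fr$ is
\[
\A^\fr=\A^\fr_\free/(r_v)_{v\in I}.
\]
We check in Section \ref{sec:preproj} that $r_v\in\A^\fr_\free$. The algebras $\A_\free$ and $\A$ of $\bL$ are obtained by setting all paths that meet a framing vertex to zero.

\subsection{Poincar\'e duality}\label{sec:duality}

The two branch jumps at a node are Poincar\'e dual \cite[(12e)]{Sei08}:
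\begin{equation}\label{eq:m2}
m_2(X_a,X_{\bar a})=c_aP_{t(a)},\qquad c_a=\pm1,\qquad\text{whenever } t(a)\in I .
\end{equation}
This counts the constant triangle at the node, followed by the gradient line to the minimum.

For the compact immersion $\bL$, integration extends to a Hochschild cocycle $\tau$, namely the open-closed map paired with the unit. This is the usual chain-level form of duality; see \cite[(12j)]{Sei08} and \cite[Section 2.8]{She16}, and \cite{VWX20} for open-closed maps in a Morse model. We state the part that we need and recall the argument.

\begin{prop}\label{prop:tau}
There are multilinear $\C$-valued forms $\tau(Y_0;Y_1,\dots,Y_k)$, $k\geq0$, on cyclically composable elements of $\CF(\bL)$, such that $\tau(P_v)=\pm1$ and, for $Y_0,\dots,Y_k$ of degree one,
\begin{equation}\label{eq:tau}
\begin{split}
&\sum_{0\leq l\leq s\leq k}\tau\big(m(Y_{s+1},\dots,Y_k,Y_0,\dots,Y_l);\,Y_{l+1},\dots,Y_s\big)\\
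&\quad+\sum_{0\leq l<s\leq k}\tau\big(Y_0;\,Y_1,\dots,Y_l,m(Y_{l+1},\dots,Y_s),Y_{s+1},\dots,Y_k\big)=0 .
\end{split}
\end{equation}
Here $m$ is the $A_\infty$-operation with the indicated inputs.
\end{prop}

\begin{proof}
Consider pearl trajectories with inputs $Y_0,\dots,Y_k$ in cyclic order and no output, in which one disc carries an unconstrained interior marked point and all edges flow towards that disc. Their perturbations are chosen by the usual induction, extending those already fixed for the $m_k$. The input $Y_0$ is distinguished, so no cyclic symmetry is involved. Let $\tau$ count the rigid ones. The only contribution to $\tau(P_v)$ is the constant disc at $P_v$.

For inputs of degree one the moduli space has dimension one. Disc bubbling at a smooth point of the boundary cancels against edges of length zero, as in the $A_\infty$-relations. At every other end, the trajectory breaks in two at a generator. The piece with the interior point is counted by $\tau$. The other piece carries cyclically consecutive inputs and is counted by $m$. It contributes to the first sum in \eqref{eq:tau} if it carries $Y_0$, and to the second otherwise. The signs are the Koszul signs for the shifted degrees $\deg Y_l-1=0$, so they are trivial.
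\end{proof}

\section{Normal form of the obstruction}

\subsection{Leading term and trace identity}

\begin{defn}
The \emph{weight} of a path records, for each pair $a,\bar a$ of opposite arrows of $Q^\fr$, the number of occurrences of $a$ minus that of $\bar a$. A series is \emph{balanced} if all its paths have weight zero. Such paths are closed and have even length.
\end{defn}

\begin{lem}\label{lem:leading}
The series $r$ is balanced. After changing the signs of some generators, $\tau(P_v)=1$ for all $v$ and $r=\mu+O(3)$.
\end{lem}

\begin{proof}
The manifold $M$ retracts onto $\bL$, which is homotopy equivalent to $D$ with a sphere attached at each vertex. Hence $H_1(M)=H_1(D)$. A path that occurs in $r$ lists the branch jumps along the boundary of a tree of discs in $M$. So it is null-homologous, and crosses each edge of $D$ equally often in both directions. For the edges $vv'$ this is true of every closed path. Thus $r$ is balanced.

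In particular $m_1(X_a)=0$, and $r=\sum_{t(a)\in I}c_ax_{\bar a}x_a+O(3)$ by \eqref{eq:m2}. Choose the sign of $P_v$ so that $\tau(P_v)=1$. Then \eqref{eq:tau} with $k=1$ gives $c_a+c_{\bar a}=0$ for $a\in Q$. So changing the sign of at most one branch jump at each node turns the quadratic part into $\mu$.
\end{proof}

We fix these signs from now on. They change the relations only by signs and by an automorphism $x_a\mapsto\pm x_a$.

Let $\tr$ be the continuous linear map on $\Gamma$ that sends a closed path of the \emph{unframed} quiver $Q$ to its class up to rotation, and every other path to zero. Its values are formal series of such classes. Its kernel is the closed span of the commutators and of the ideal generated by the $e_{v'}$. By a \emph{derivation} we mean a continuous derivation of $\Gamma$ that kills all trivial paths and preserves $\fm$.

\begin{prop}\label{prop:trace}
There is $u\in1+\fm$ with the following property. For every derivation $\theta$ there is $w\in\fm$ such that
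\begin{equation}\label{eq:trace}
\tr\big(u\,\theta(r)+w\,r\big)=0 .
\end{equation}
\end{prop}

\begin{proof}
The closed ideal generated by the $e_{v'}$ is preserved by $\theta$ and killed by $\tr$. We may therefore work modulo this ideal, where $r$ is the obstruction of $\bL$. Put
\[
u=1+\sum_{v\in I}\ \sum_{k\geq1}\ \sum_{a_1,\dots,a_k}\tau(P_v;X_{a_1},\dots,X_{a_k})\,x_{a_k}\cdots x_{a_1}.
\]
Take $Y_l=X_{a_l}$ in \eqref{eq:tau}, multiply by $\tr\big(x_{a_k}\cdots x_{a_1}\theta(x_{a_0})\big)$, and sum over all $k$ and all cyclically composable $a_0,\dots,a_k$ in $Q$.

In the first sum, rotate the word into
\[
(x_{a_s}\cdots x_{a_{l+1}})\cdot\big(x_{a_l}\cdots x_{a_1}\,\theta(x_{a_0})\,x_{a_k}\cdots x_{a_{s+1}}\big).
\]
The left factor is a monomial of $u$. The right factor is a monomial of \eqref{eq:r} with $\theta$ applied to one letter, and each position of that letter occurs once. By the Leibniz rule the first sum is $\tr(u\,\theta(r))$.

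In the second sum, the letters inside $m$ add up to some $r_v$, which we rotate to the right end. The remaining factor contains $\theta(x_{a_0})\in\fm$. So the second sum is $\tr(wr)$ with $w\in\fm$.
\end{proof}

\subsection{Removing the higher-order terms}

The rest of the proof is algebra. A \emph{coordinate change} is a continuous automorphism $\phi$ of $\Gamma$ that fixes the trivial paths, satisfies $\phi(x_a)=x_a+O(2)$, and preserves weights. Coordinate changes form a group.

\begin{prop}\label{prop:normal}
Let $r\in\bigoplus_{v\in I}e_v\Gamma e_v$ be any balanced series such that $r=\mu+O(3)$ and the conclusion of Proposition \ref{prop:trace} holds. Then there are a coordinate change $\Phi$ and a balanced series $g\in1+\fm$ with
\begin{equation}\label{eq:normal}
\Phi(r)=g\mu .
\end{equation}
\end{prop}

\begin{proof}
Two moves preserve the hypotheses. First, we may replace $(r,u)$ by $(\phi(r),\phi(u))$ for a coordinate change $\phi$, because $\phi$ preserves $\ker\tr$ and conjugates derivations to derivations. Second, we may replace $(r,u)$ by $(fr,uf^{-1})$ for a balanced $f\in1+\fm$, because
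\[
uf^{-1}\theta(fr)=u\,\theta(r)+uf^{-1}\theta(f)\,r,\qquad\theta(f)\in\fm .
\]
Suppose that $r=\mu+\rho+O(n+1)$, where $\rho$ is homogeneous of length $n\geq3$. We remove $\rho$ by one move of each kind.

\emph{Step 1: making $\rho$ traceless.} Let $\theta$ be the Euler derivation, which multiplies each path by its length. Then $\theta(r)=2\mu+n\rho+O(n+1)$, and so
\[
u\,\theta(r)+wr=(2u+w)\mu+n\rho+O(n+1).
\]
Let $c$ be the part of $(2u+w)/n$ of length $n-2$ and weight zero. The part of \eqref{eq:trace} of length $n$ and weight zero says that $\tr(\rho+c\mu)=0$. Replacing $r$ by $(1+c)r$ replaces $\rho$ by $\rho+c\mu$. So we may assume $\tr\rho=0$.

\emph{Step 2: absorbing $\rho$.} Rotating a closed path $px_a$ into $x_ap$, for $a\in Q$, changes it by the commutator $[p,x_a]$. If a path in $\rho$ meets a framing vertex, such rotations bring it to the form $qj_v$. The other paths in $\rho$ cancel after such rotations, since $\tr\rho=0$. Therefore
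\[
\rho=\sum_{a\in Q}[p_a,x_a]+\sum_{v\in I}q_vj_v ,
\]
where $p_a$ and $q_v$ have length $n-1$ and have the endpoints and weights of $x_{\bar a}$ and $i_v$, respectively. On the other hand, the first variation of $\mu$ with the $j_v$ held fixed is
\[
\sum_{a\in Q}\epsilon(a)[\delta x_{\bar a},x_a]+\sum_{v\in I}(\delta i_v)j_v .
\]
Hence the coordinate change
\[
x_{\bar a}\mapsto x_{\bar a}-\epsilon(a)p_a,\qquad i_v\mapsto i_v-q_v,\qquad j_v\mapsto j_v
\]
sends $\mu$ to $\mu-\rho+O(2n-2)$. As $2n-2\geq n+1$, it sends $r$ to $\mu+O(n+1)$.

Repeat this for $n=3,4,\dots$. The moves at stage $n$ are trivial modulo $\fm^{n-2}$, so their composite converges $\fm$-adically. In the limit $f\,\Phi(r)=\mu$ for a coordinate change $\Phi$ and a balanced $f\in1+\fm$. Take $g=f^{-1}$.
\end{proof}

\begin{rem}
The trace identity cannot be dropped. For one unframed loop, the series $xy-yx+(xy)^2$ is balanced and has the right leading term. It does not vanish on commuting variables, so it cannot be brought to the form \eqref{eq:normal}.
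\end{rem}

\section{Nakajima quiver varieties as Maurer--Cartan spaces}

\subsection{Convergence and the preprojective relations}\label{sec:preproj}

By Lemma \ref{lem:leading} and Proposition \ref{prop:trace}, Proposition \ref{prop:normal} applies to the obstruction of $\bL^\fr$. Fix the resulting $\Phi$ and $g$.

\begin{thm}\label{thm:main}
The substitution $\Phi$ defines an automorphism of $\A^\fr_\free$ that preserves every admissible seminorm and maps the ideal $(r_v)_{v\in I}$ onto $(\mu_v)_{v\in I}$. It induces isomorphisms
\[
\A^\fr\cong\A^\fr_\free/(\mu_v)_{v\in I},
\qquad
\A\cong\A_\free\Big/\Big(\sum_{a\in Q,\ t(a)=v}\epsilon(a)x_{\bar a}x_a\Big)_{v\in I}.
\]
\end{thm}

\begin{proof}
Fix an admissible choice and let $\kappa=\max_a|x_a||x_{\bar a}|<1$. A balanced path of length $2k$ consists of $k$ pairs of opposite arrows, so its norm is at most $\kappa^k$. There are finitely many paths of each length. Hence every balanced series in $\Gamma$ lies in $\A^\fr_\free$. This applies to $r_v$, $g$ and $g^{-1}$.

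A path with the weight of $x_a$ consists of $x_a$ and some number $k$ of such pairs, so its norm is at most $|x_a|\kappa^k$. Hence $\Phi(x_a)\in\A^\fr_\free$ and $\|\Phi(x_a)\|\leq|x_a|$. It follows that $\Phi$ defines a $\Lambda_0$-algebra endomorphism of $\A^\fr_\free$ that increases no admissible seminorm. The same holds for $\Phi^{-1}$, so $\Phi$ is an automorphism preserving these seminorms.

Multiplying \eqref{eq:normal} by $e_v$ gives $\Phi(r_v)=g\mu_v$. As $g$ is a unit, the two ideals correspond, and so do their closures. Finally, $\Phi$ fixes each $e_{v'}$, so it descends to $\A_\free$. This gives the unframed statement.
\end{proof}

\subsection{Framed branes and monadic complexes}

Let $\cE$ be the trivial bundle of rank $\vec v$ on the spheres and $\vec w$ on the framing. A degree-one cochain $b=\sum B_aX_a$ of $(\bL^\fr,\cE)$ is a representation $B$ of $Q^\fr$, and $m_0^b=\sum_v r_v(B)P_v$. Let $\cU$ be the set of representations over $\Lambda_0$ with $\|B_a\|\|B_{\bar a}\|<1$ for every arrow. It contains all representations with entries in $\Lambda_+$, and every series in $\A^\fr_\free$ converges on it.

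\begin{cor}\label{cor:MC}
The formula $(\Phi^*B)_a=\Phi(x_a)(B)$ defines a $\GL(\vec v,\Lambda_0)$-equivariant analytic isomorphism
\[
\{B\in\cU:\mu(B)=0\}\longrightarrow\{B\in\cU:m_0^b=0\}.
\]
It preserves $\zeta$-stability and $\zeta$-semistability for every parameter $\zeta$.
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, $\Phi^*$ maps $\cU$ to itself, with inverse $(\Phi^{-1})^*$. We have $r(\Phi^*B)=g(B)\mu(B)$ with $g(B)$ invertible. Evaluation of paths commutes with change of basis, which gives equivariance. A graded $\Lambda$-subspace preserved by $B$ is closed, so it is preserved by every convergent series in $B$. Applying this to $\Phi$ and $\Phi^{-1}$, we see that $B$ and $\Phi^*B$ have the same subrepresentations. Stability depends only on the dimension vectors of subrepresentations.
\end{proof}

In the new coordinates the equation is polynomial, so it makes sense for all matrices, including complex ones. This is how the Maurer--Cartan space over $\C$ is understood in \cite{HLT24}. The next statement shows that this step is a change of $A_\infty$-model.

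\begin{cor}\label{cor:formal}
The pair $(\Phi,g)$ defines an $A_\infty$-isomorphism between $\CF(\bL^\fr)$ and the same graded space with $m_2$ as its only operation. In this model, the Maurer--Cartan space of $(\bL^\fr,\cE)$ over $\C$ or $\Lambda_0$ is the stack $[\mu^{-1}(0)/\GL(\vec v)]$. Its GIT quotient over $\C$ is the Nakajima quiver variety
\[
\mathcal M_\zeta(\vec v,\vec w)=\mu^{-1}(0)/\!\!/_{\zeta}\,\GL(\vec v).
\]
\end{cor}

\begin{proof}
For degree reasons, an operation with no unit among its inputs vanishes unless all inputs have degree one. So the dual of the reduced bar construction of $\CF(\bL^\fr)$ is the completed path algebra of $Q^\fr$ with an extra loop $t_v$ of degree $-1$ at each $v\in I$, where $dx_a=0$ and $dt_v=r_v$. Keeping only $m_2$ gives $dt_v=\mu_v$ instead. By \eqref{eq:normal}, the map
\[
x_a\mapsto\Phi(x_a),\qquad t_v\mapsto gt_v
\]
is an isomorphism from the first dg algebra to the second. Its dual is the required $A_\infty$-isomorphism. In the new model $m_0^b=m_2(b,b)=\sum_v\mu_v(B)P_v$, and the gauge group $\GL(\vec v)$ acts by change of basis. The remaining claims are now the definitions.
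\end{proof}

\begin{rem}
The monads of \cite[Theorem 5.13]{HLT24} can be read off in the same model. Take an unframed solution $B^1$ on $V^1$ and a framed solution $(B^2,i,j)$ on $V^2\oplus W$. The Floer differential is $m_2(b^1,\cdot)+m_2(\cdot,b^2)$, so the Floer complex is
\[
\bigoplus_v\Hom(V^1_v,V^2_v)\to
\bigoplus_{a\in Q}\Hom(V^1_{t(a)},V^2_{h(a)})\oplus\bigoplus_v\Hom(V^1_v,W_v)\to
\bigoplus_v\Hom(V^1_v,V^2_v).
\]
Up to overall signs, the two maps are
\[
\eta\mapsto(B^2_a\eta-\eta B^1_a,\ j\eta),\qquad
(\xi,\sigma)\mapsto\sum_{a\in Q}\epsilon(a)\big(B^2_{\bar a}\xi_a+\xi_{\bar a}B^1_a\big)+i\sigma .
\]
This is Nakajima's complex \cite{Nak07}.
\end{rem}

\end{document}
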